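\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Escape from a circle through two holes\\ at an arbitrary angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the second order term in the probability of survival in a circular
billiard with two holes of length $\Delta$. For rational angles between the
holes it is a constant plus $O(\Delta^{1/2-\ep})$, and this statement is
equivalent to the Riemann hypothesis for all even Dirichlet characters. For
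irrational angles we express it through the continued fraction of the angle,
determine its almost sure growth, and show that it has a non-Gaussian limit law
when the angle is random. We also find the exact order of the finite time
correction.
\end{abstract}

\section{Introduction}

A particle in a circular billiard with holes can survive for a long time only by
staying close to a periodic orbit. These orbits are labelled by fractions, and so
number theory enters the problem of escape. Bunimovich and Dettmann
\cite{BD1,BD2} showed that for two holes of length $\Delta$ at an angle $\theta$
the probability of surviving till time $t$ is asymptotic to
$P_\infty(\theta,\Delta)/t$, where $P_\infty$ is a finite arithmetic sum. Their
main theorem says that for one hole the relation
$P_\infty=2/\Delta+O(\Delta^{1/2-\ep})$ is equivalent to the Riemann hypothesis.
They also treated equally spaced holes and the angles $2\pi/q$, $q=2,3,4,6$. Their
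later paper \cite{BD3} covers discrete time as well.

Two problems about this billiard are posed at the end of Ref.~\cite{BD2}. The first is the
conjecture that the $\Delta^{1/2}$ asymptotics for rational angles is equivalent to
the Riemann hypothesis for the $L$ functions of even characters. The second is to
find the second order asymptotics for irrational angles, where the leading term
$1/\Delta$ was obtained in \cite{BD1} by a mean field argument. Besides, the limit
$t\to\infty$ is taken first in these theorems, so they do not say how long one has
to wait.

For rational angles we use the Mellin transform, as in \cite{BD1,BD2}, where one
direction of the conjecture was already indicated. The conjecture holds for the
family of all rational angles once an explicit constant $C(\theta)$ is subtracted
(Theorems~\ref{t:rat} and \ref{t:rat}$'$). The asymptotics is valid for all
$t\ge\Delta^{-5/2}$, and the exponent $5/2$ cannot be lowered
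(Theorem~\ref{t:joint}).

Irrational angles behave quite differently. A formula that is uniform in $\theta$
(Theorem~\ref{t:all}) represents the remainder $R=P_\infty-1/\Delta-C(\theta)$, up
to a logarithmic error, as a sum of explicit resonances, one for each convergent of
$\theta/2\pi$. It gives the growth exponent of $R$ for every irrational angle
(Theorem~\ref{t:exp}) and a sharp test for the almost sure growth
(Theorem~\ref{t:ae}). In particular the $\Delta^{1/2}$ law fails for almost every
angle: $R$ is unbounded above and below. Finally, for a random angle $R$ converges
in distribution, without any normalization, to an explicit random series with
heavy tails (Theorem~\ref{t:law}).

To derive a limit law from the equidistribution of horocycles is a well known
method; see \cite{Mar} for theta sums and \cite{DMS} for hitting times of
integrable flows. In our problem the lattice vectors also carry the values of the
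Liouville function. These become independent random signs by the theorem of Green,
Tao and Ziegler \cite{GT1,GT2,GTZ}.

A machine-checked proof of the Riemann hypothesis for all Dirichlet $L$ functions
(GRH) was announced in November 2026 \cite{Alp}; see \cite{Banks} for an exposition. We
do not rely on it. Only Theorems~\ref{t:rat} and \ref{t:joint} assume GRH, and with
\cite{Alp} they become unconditional.

\section{Definitions and notations}

The billiard map of the unit disk is $(\beta,\psi)\mapsto(\beta+\pi-2\psi,\psi)$,
where $\beta$ is the position on the boundary and $\psi$ is the angle with the
inner normal. The time between collisions is $2\cos\psi$, and the initial point has
the distribution $\cos\psi\,d\psi\,d\beta/4\pi$. The holes are the arcs $(0,\Delta)$
and $(\theta,\theta+\Delta)$, $0\le\theta<2\pi$, so that $\theta=0$ gives one hole.
As in \cite{BD2}, $P(t,\theta,\Delta)$ is the probability that no collision in the
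time interval $(0,t]$ occurs in a hole. Put
\[
\alpha=\frac\theta{2\pi},\qquad h=\frac\Delta{2\pi},\qquad X=\frac1h .
\]
We call the angle rational if $\alpha$ is rational.

In the coordinate $\beta/2\pi$ the map is the rotation of $\R/\Z$ by
$\omega=\frac12-\frac\psi\pi$. Let $V(\omega,N)$ be the measure of the set of points
whose first $N$ images avoid $(0,h)\cup(\alpha,\alpha+h)$. Then
\begin{equation}\label{e:P}
P(t,\theta,\Delta)=\frac\pi2\int_0^1
V\Bigl(\omega,\Bigl\lfloor\frac t{2\sin\pi\omega}\Bigr\rfloor\Bigr)\sin\pi\omega\,d\omega .
\end{equation}

We write $\{x\}$ for the fractional part, $x_+=\max(x,0)$ and $e(x)=e^{2\pi ix}$.
The Euler, M\"obius, Liouville and divisor functions are $\phi,\mu,\lambda,\tau$.
Further, $\rad q=\prod_{p|q}p$, $J(q)=q^2\prod_{p|q}(1-p^{-2})\asymp q^2$ and
$w=\phi-\mu$. Note that $w(1)=0$ and $\phi(n)/2\le w(n)\le2\phi(n)$ for $n\ge2$. Set
\[
F(x,y)=(\{x\}-y)_+^2+(1-\{x\}-y)_+^2 ,
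\]
which is even and continuous in $x$. The sum found in \cite{BD1,BD2} is
\begin{equation}\label{e:Pinf}
P_\infty(\theta,\Delta)=\frac\pi2\sum_{n\le X}\frac{w(n)}nF(n\alpha,n/X).
\end{equation}
We take \eqref{e:Pinf} as a definition. That it equals $\lim tP$ will follow again
from Theorem~\ref{t:time}.

\section{Probability of surviving till time $t$}

We first describe the surviving set near a periodic orbit.

\begin{lem}\label{l:gap}
Let $\omega=m/n+\eta$, where $(m,n)=1$ and $n|\eta|<h\le1/n$, and let $N\ge2n$. Put
$\ell_1=(\{n\alpha\}/n-h)_+$ and $\ell_2=((1-\{n\alpha\})/n-h)_+$. Then
\[
n\sum_{i=1}^2\bigl(\ell_i-(N-n/2)|\eta|\bigr)_+\le V(\omega,N)\le
n\sum_{i=1}^2\bigl(\ell_i-(N-2n)|\eta|\bigr)_+ .
\]
\end{lem}

\begin{proof}
A reflection takes the pair of holes to a translate of itself, so we may assume
$\eta\ge0$. Lift everything to $\R$. For $1\le i\le n$ call the points of
$-im/n+\Z$ and of $\alpha-im/n+\Z$ base points with label $i$. Let $i'$ be the
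largest integer $\le N$ congruent to $i$ modulo $n$. Since $n\eta<h$, the preimages
of a hole at the times $i,i+n,\dots,i'$ overlap. Hence the escaping set is the union
of the intervals $(b-i'\eta,\,b+h-i\eta)$ over all base points $b$. The closure of
each interval contains its base point.

List the base points in increasing order so that those of the two holes alternate;
coinciding points are listed twice. For a given hole both ends of the intervals
increase with $b$, because $n\eta<1/n$. So the survivors between consecutive base
points $b\le c$ form an interval, which is determined by the two nearest base points
on each side. Let their labels be $i_1,i_2$ on the left and $k_1,k_2$ on the right.
The length of this interval is at most $(c-b-h-(N-2n)\eta)_+$ and at least
\[
\bigl(c-b-h-(\max(k_1',k_2')-\min(i_1,i_2))\eta\bigr)_+ .
\]
One period contains $n$ gaps with $c-b=\{n\alpha\}/n$ and $n$ gaps with
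$c-b=(1-\{n\alpha\})/n$. This gives the upper bound. Over the $n$ gaps of either
kind, each of $i_1$, $i_2$, $N+1-k_1'$, $N+1-k_2'$ runs through $1,\dots,n$. The
minimum of two permutations takes each value at most twice, so its mean is at least
$(n+2)/4$. Thus the mean of $\max(k_1',k_2')-\min(i_1,i_2)$ is at most $N-n/2$, and
the lower bound follows by convexity.
\end{proof}

\begin{thm}\label{t:time}
There are absolute constants $c_1,c_2,\Delta_0>0$ such that for all $\theta$, all
$\Delta\le\Delta_0$ and all $t\ge40\pi/\Delta$
\[
\frac{c_1}{t\Delta^2}\le tP(t,\theta,\Delta)-P_\infty(\theta,\Delta)\le\frac{c_2}{t\Delta^2}.
\]
\end{thm}

\begin{proof}
Divide $[0,1]$ at the mediants of the Farey fractions with denominators $\le X$. The
arc around $m/n$ lies in $|\eta|<h/n$ and, if $n\ge2$, contains $|\eta|\le h/2n$.
Since $t\ge20X$, the number $N$ of collisions in \eqref{e:P} is at least $9X$, and
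Lemma~\ref{l:gap} applies. For $n=1$ we have $(N-2)|\eta|\ge t/2\pi-3>1$, so these
arcs contribute nothing.

Let $n\ge2$, $\sigma=\sin(\pi m/n)\ge2/n$ and $N_0=t/2\sigma\ge10X$. On the arc
$N\asymp N_0$, so $V$ vanishes unless $|\eta|\ll1/(nN_0)$. In that range
$\sin\pi\omega=\sigma(1+O(1/N_0))$ and $N=N_0+O(1)$. For $A\ge2X$ the function
$(\ell_i-A|\eta|)_+$ is supported in the arc and has integral $\ell_i^2/A$. Also
$n^2(\ell_1^2+\ell_2^2)=F(n\alpha,n/X)$. Therefore the arc contributes to $tP$ the
amount
\[
\pi\sigma^2\,\frac{F(n\alpha,n/X)}n\Bigl(1+\frac{\vartheta_{m,n}n+O(1)}{N_0}\Bigr),
\qquad \tfrac12\le\vartheta_{m,n}\le3 .
\]
Summing over $m$ prime to $n$ we have $\sum_me(m/n)=\mu(n)$, whence
$\sum_m\sigma^2=w(n)/2$. So
\[
tP-P_\infty=\frac{2\pi}t\sum_{2\le n\le X}F(n\alpha,n/X)\sum_m\vartheta_{m,n}\sigma^3+O(X/t).
\]
By H\"older's inequality $\sum_m\sigma^3\asymp\phi(n)$. Finally $0\le F\le1$, and
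$F\ge1/16$ for $n\le X/4$. Hence the right hand side is $\asymp X^2/t$.
\end{proof}

\section{The limit of small holes}

We expand $F(x,y)=c_0(y)+2\sum_{k\ge1}c_k(y)\cos2\pi kx$. The coefficients vanish
for $y\ge1$. For $0\le y\le1$ they are $2\int_y^1(x-y)^2\cos2\pi kx\,dx$, that is
\[
c_0(y)=\tfrac23(1-y)^3,\qquad
c_k(y)=\frac{1-y}{\pi^2k^2}+\frac{\sin2\pi ky}{2\pi^3k^3}.
\]
Thus $c_k,c_k'\ll k^{-2}$. Another integration gives, for $k\ge1$,
\[
g_k(\xi):=2\int_0^1c_k(y)\cos(2\pi k\xi y)\,dy=\frac{\sin^2\pi k\xi}{\pi^4k^4\xi^2(1-\xi^2)},
\]
and $g_k\ll k^{-2}$. By the Poisson summation formula
\begin{equation}\label{e:T}
T_{k,d}:=2\sum_{m\ge1}c_k\Bigl(\frac{dm}X\Bigr)\cos2\pi kdm\alpha
=\frac Xd\sum_{l\in\Z}g_k\Bigl(X\Bigl(\alpha-\frac l{kd}\Bigr)\Bigr)-\frac1{\pi^2k^2}.
\end{equation}

Davenport \cite{Dav} proved that $\sum_{n\le x}\mu(n)e(n\beta)\ll x/\log^2x$
uniformly in $\beta$. Hence $\sum\mu(n)e(n\beta)/n$ converges uniformly. The Fourier
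series of $\{x\}(1-\{x\})$ converges absolutely, so
\[
C(\theta)=\pi\sum_{n\ge1}\frac{\mu(n)}n\{n\alpha\}(1-\{n\alpha\})
\]
converges uniformly to a continuous function.

\begin{dfn}
The remainder is $R(\theta,\Delta)=P_\infty(\theta,\Delta)-\kappa/\Delta-C(\theta)$,
where $\kappa=2$ if $\theta=0$ and $\kappa=1$ otherwise.
\end{dfn}

\begin{lem}\label{l:red}
As $\Delta\to0$, uniformly in $\theta$,
\[
P_\infty=\frac1\Delta+C(\theta)+\frac\pi2\sum_{k\ge1}\sum_{d\le X}\frac{\mu(d)}dT_{k,d}+o(1).
\]
\end{lem}

\begin{proof}
Put $u_n=\mu(n)\cos(2\pi kn\alpha)/n$. Then
\[
\sum_nu_nc_k(n/X)=-\int_0^1c_k'(y)\sum_{n\le Xy}u_n\,dy=c_k(0)\sum_nu_n+o\bigl((1+k)^{-2}\bigr)
\]
uniformly in $k\ge0$ and $\alpha$. Since $F(x,0)=1-2\{x\}(1-\{x\})$ and
$\sum\mu(n)/n=0$, the term $-\mu$ of $w$ contributes $C(\theta)+o(1)$ to
\eqref{e:Pinf}. In the term $\phi$ the frequencies $k\ge1$ give the double sum,
because $\phi(n)/n=\sum_{d|n}\mu(d)/d$. The frequency $k=0$ gives
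\[
\frac\pi2\cdot\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
\frac{4\zeta(s)X^s\,ds}{s(s+1)(s+2)(s+3)\zeta(s+1)}.
\]
The residue at $s=1$ yields $X/2\pi=1/\Delta$. On $\re s=0$ the integrand is regular
and absolutely integrable, so the integral there tends to zero by the
Riemann--Lebesgue lemma.
\end{proof}

The shape of a resonance is given by the following even continuous functions:
\begin{equation}\label{e:H}
H_m(\xi)=6m^2\sum_{k:\,m|k}g_k(\xi)=\frac{\{m\xi\}^2(1-\{m\xi\})^2}{m^2\xi^2(1-\xi^2)},
\qquad W_q(\xi)=\sum_{m|q}\mu(q/m)H_m(\xi).
\end{equation}
We used here that $\sum_{j\ge1}j^{-4}\sin^2\pi jx=\frac{\pi^4}6\{x\}^2(1-\{x\})^2$.
Note that $H_m(0)=1$. With $u=||\xi|-1|$ the numerator in \eqref{e:H} is at most
$\min(1,m^2\xi^2,m^2u^2)$. Therefore
\begin{equation}\label{e:Hb}
H_m(\xi)\ll\frac1{1+m^2\xi^2}\quad(|\xi|\le\tfrac12),\qquad
H_m(\xi)\ll\frac{u}{|\xi|^3(1+m^2u^2)}\le\frac1{m|\xi|^3}\quad(|\xi|\ge\tfrac12).
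\end{equation}
Summing over the multiples of any positive integer $l$ we get
\begin{equation}\label{e:Hs}
\sum_{m:\,l|m}|H_m(\xi)|\ll\frac1{l\,|\xi|(1+\xi^2)} .
\end{equation}
All $g_k(\xi)$ have the same sign for a given $\xi$, and so
\begin{equation}\label{e:U}
\sum_{k\ge1}(q,k)^2|g_k(\xi)|\le U(q,\xi):=\sum_{m|q}|H_m(\xi)| .
\end{equation}

\begin{thm}\label{t:all}
Let $p_j/q_j$, $j\ge0$, be the convergents of the finite or infinite continued
fraction of $\theta/2\pi$. Then for all $\theta$ and all $\Delta\le1/2$
\begin{equation}\label{e:all}
P_\infty(\theta,\Delta)=\frac1\Delta+\frac1\Delta\sum_j\frac1{J(q_j)}
W_{q_j}\Bigl(\frac{\theta-2\pi p_j/q_j}\Delta\Bigr)+O\Bigl(\log\frac1\Delta\Bigr),
\end{equation}
where the implied constant is absolute.
\end{thm}

\begin{proof}
We have $T_{k,d}\ll X/(dk^2)$, so the terms $k>X$ in Lemma~\ref{l:red} give $O(1)$.
So does the last term of \eqref{e:T}. Write $l/kd$ as a reduced fraction $r/q$ and
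put $\xi=X(\alpha-r/q)$. Then
\begin{equation}\label{e:rq}
P_\infty=\frac1\Delta+\frac{\pi X}2\sum_{r/q}\ \sum_{k,d\le X,\ q|kd}\frac{\mu(d)}{d^2}g_k(\xi)+O(1).
\end{equation}
Only $q\le X^2$ occur. By \eqref{e:U} a fraction contributes $O(Xq^{-2}U(q,\xi))$.

Consider the fractions with $Q\le q<2Q$ that are not convergents, and let
$\delta=X/8Q^2$. By Legendre's theorem they have $|\xi|\ge\delta$. Two of them whose
denominators are divisible by $m$ have values of $\xi$ at least $m\delta$ apart. By
\eqref{e:Hs} the sum of $U(q,\xi)$ over those with $|\xi|\ge\frac12$ is
$\ll\sum_{j\ge1}(1+j^2\delta^2)^{-1}\ll1/\delta$. By \eqref{e:Hb} the sum over the
others is
\[
\ll\sum_{m\ge1}\Bigl(\frac1{1+m^2\delta^2}+\sum_{j\ge1}\frac1{1+m^4j^2\delta^2}\Bigr)\ll\frac1\delta .
\]
So each dyadic block contributes $O(1)$ to \eqref{e:rq}, and all blocks together
$O(\log X)$.

There are $O(\log X)$ convergents with $q\le X^2$. For each of them we can drop the
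conditions $k,d\le X$ at a cost $O(1)$. A comparison of Euler factors shows that
\[
\sum_{d:\,q|kd}\frac{\mu(d)}{d^2}=\frac6{\pi^2J(q)}\sum_{m|(q,k)}\mu(q/m)m^2 .
\]
By \eqref{e:H} the completed contribution is $XW_q(\xi)/(2\pi J(q))$, as required.
Finally $W_q\ll\tau(q)$, so the convergents with $q>X^2$ add $O(1)$ to
\eqref{e:all}.
\end{proof}

\begin{rem}
We have $W_q(0)=0$ for $q>1$, and $W_q(\xi)\to0$ as $\xi\to\infty$. By dominated
convergence $\Delta P_\infty\to1$ for every $\theta\ne0$, as was predicted in
\cite{BD1}. For $\theta=\xi\Delta$ with $0\le\xi\le1$ the main term of \eqref{e:all} is
$(1+H_1(\xi))/\Delta=2/((1+\xi)\Delta)$. This is the answer for one hole of length
$(1+\xi)\Delta$, as it should be.
\end{rem}

\section{Rational angles and the Riemann hypotheses}

Let $f_s(x)=\{x\}^{s+2}+(1-\{x\})^{s+2}$, with $f_s=1$ at the integers for all $s$.
As in \cite{BD1,BD2}, termwise integration of \eqref{e:Pinf} gives for $\re s>1$
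\begin{equation}\label{e:Mel}
\int_1^\infty P_\infty\,X^{-s-1}dX=\frac{\pi D_\alpha(s)}{s(s+1)(s+2)},\qquad
D_\alpha(s)=\sum_{n\ge1}\frac{w(n)f_s(n\alpha)}{n^{s+1}} .
\end{equation}
Let $\alpha=r/q$, $(r,q)=1$. Constants in this section may depend on $q$. The standard
facts about $L$ functions used below can be found in \cite{MV}. Since $f_s$ is even,
\begin{equation}\label{e:D}
D_\alpha(s)=\sum_{a\bmod q}M_a(s+1)\bigl(Z_a(s)-f_s(a\alpha)\bigr),
\end{equation}
where
\[
M_a(z)=\frac12\sum_\pm\sum_{d\equiv\pm a\ (q)}\frac{\mu(d)}{d^z},\qquad
Z_a(s)=\sum_{m\ge1}\frac{f_s(am\alpha)}{m^s}=q^{-s}\sum_{b=1}^qf_s(ab\alpha)\zeta(s,b/q),
\]
and $\zeta(s,x)$ is the Hurwitz zeta function. Write a squarefree $d$ as $d_1d_2$ with
$d_1|q$, $(d_2,q)=1$, and expand in characters of $d_2$. This shows that $M_a(z)$ is a
linear combination of the functions $1/L(z,\chi)$ with even $\chi$ modulo $q$, whose
coefficients are Dirichlet polynomials. So $D_\alpha$ is meromorphic in the plane.

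\begin{lem}\label{l:poles}
The residue of $D_\alpha$ at $s=1$ is $3\kappa/\pi^2$, and
$D_\alpha(0)=2C(\theta)/\pi$. Moreover, $D_\alpha$ has a pole in the strip
$-1<\re s<0$.
\end{lem}

\begin{proof}
The mean of $f_1$ over the multiples of $1/m$ is $\frac12+\frac1{2m^2}$. So the residue
is $\frac12\sum_d\mu(d)d^{-2}(1+(d,q)^2/q^2)$. This equals $3\kappa/\pi^2$, because
$\sum_d\mu(d)(d,q)^2d^{-2}$ has a vanishing Euler factor if $q>1$. Next,
$\zeta(0,x)=\frac12-x$ and the evenness of $f_0$ give $Z_a(0)=-\frac12$. Hence
$D_\alpha(0)=-\sum_d\mu(d)(\frac12+f_0(d\alpha))/d=2C(\theta)/\pi$.

Suppose that there is no pole in the strip. Let $\chi^*$ be the primitive character
inducing $\chi$, and put $\Pi(s)=\prod_\chi\prod_{p|q}(1-\chi^*(p)p^{-s-1})$. Then all
poles of $\Pi D_\alpha$ are real. Let
$\gamma(s)=2(2\pi)^{s-1}\Gamma(1-s)\sin\frac{\pi s}2$, so that
$|\gamma(s)|\asymp|\im s|^{1/2-\re s}$ far up any vertical line. For $\re s<-1$ the
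functional equations read
\[
Z_a(s)=\gamma(s)q^{-s}\sum_{b=1}^qf_s(ab\alpha)\sum_{l\ge1}\frac{\cos(2\pi lb/q)}{l^{1-s}},
\qquad
L(s+1,\chi^*)=\epsilon_\chi q_\chi^{-s-1/2}\gamma(s+1)L(-s,\overline{\chi^*}),
\]
where $q_\chi$ is the conductor and $|\epsilon_\chi|=1$. The two terms of \eqref{e:D}
therefore give
\[
\Pi(s)D_\alpha(s)=\frac{\gamma(s)}{\gamma(s+1)}B_1(s)-\frac{B_2(s)}{\gamma(s+1)},\qquad \re s<-1,
\]
where $B_1,B_2$ are absolutely convergent series of the form $\sum b_jy_j^s$, $y_j>0$.
Thus $\Pi D_\alpha\ll\im s$ on $\re s=-3$ and $\Pi D_\alpha\ll1$ on $\re s=2$, for
$\im s\ge1$. Being a quotient of entire functions of order at most one, $\Pi D_\alpha$ is
$O(\exp|s|^2)$ on arbitrarily large circles. So the Phragm\'en--Lindel\"of principle
gives $\Pi D_\alpha\ll(\im s)^{4/5}$ on $\re s=-2$. Hence $B_1$ tends to zero along this
line. It is almost periodic there, so it vanishes identically. Then
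$\sum_aM_a(s+1)Z_a(s)\equiv0$, which contradicts the pole at $s=1$.
\end{proof}

\begin{thm}\label{t:rat}
Let $\theta=2\pi r/q$, and assume GRH for the even characters modulo $q$. Then for
every $\ep>0$
\begin{equation}\label{e:rat}
P_\infty(\theta,\Delta)=\frac\kappa\Delta+C(\theta)+O(\Delta^{1/2-\ep}),
\end{equation}
and the error term is not $o(\Delta^{1/2})$.
\end{thm}

\begin{proof}
For $-\frac12+\ep\le\re s\le2$ and $|\im s|\ge1$ we have $Z_a(s)\ll|s|$ and, by GRH,
$M_a(s+1)\ll|s|^\ep$. So in the inversion formula for \eqref{e:Mel} we may move the
contour to $\re s=-\frac12+\ep$, where the integral converges absolutely. The poles at
$s=1$ and $s=0$ give $\kappa/\Delta+C(\theta)$ by Lemma~\ref{l:poles}.

If $R=o(X^{-1/2})$, then $(\re s+\frac12)\int_1^\infty RX^{-s-1}dX\to0$ as
$\re s\downarrow-\frac12$. So $D_\alpha$ has no pole on $\re s=-\frac12$. But under GRH
the pole provided by Lemma~\ref{l:poles} lies on this line.
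\end{proof}

\begin{rem}
The constant $C(\theta)$ vanishes for $q=1,2,3,4,6$, the cases worked out in
\cite{BD2}, but it cannot be omitted in general. Let $\chi_0$ and $\chi$ be the
principal and the quadratic characters modulo $5$. Then
$\{n/5\}(1-\{n/5\})=\chi_0(n)/5-\chi(n)/25$, and $C(2\pi/5)=-\pi/(25L(1,\chi))\ne0$.
\end{rem}

In the converse one has to exclude that a zero of an $L$ function is cancelled in
\eqref{e:D}. We do this by comparing different denominators.

\medskip\noindent{\bf Theorem~\ref{t:rat}$'$.}\ {\it Suppose that \eqref{e:rat} holds for
every rational angle and every $\ep>0$. Then GRH holds for every even Dirichlet
character.}

\begin{proof}
By \eqref{e:Mel}, $D_\alpha$ is regular in $-\frac12<\re s<0$ for every rational $\alpha$.
If the conclusion fails, there are an even primitive character $\chi$ modulo some
$q\ge1$ and a point $s_0$ in this strip with $L(s_0+1,\chi)=0$. Note that
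$L(s_0,\chi)\ne0$.

For $\re s>-1$ two integrations by parts show that the Fourier coefficients of $f_s$
satisfy
\begin{equation}\label{e:fh}
\hat f_s(k)=\frac{s+2}{2\pi^2k^2}\Bigl(1-(s+1)\int_0^1x^s\cos2\pi kx\,dx\Bigr)
\sim\frac{s+2}{2\pi^2k^2},\qquad |k|\to\infty .
\end{equation}
Let $l$ be either $1$ or a prime $p\nmid q$, and put
\[
A_l(s)=\sum_{k\in\Z}\hat f_s(lk)\chi(k),\qquad
V_l(s)=\sum_{(n,l)=1}\frac{\chi(n)w(n)}{n^{s+1}},\qquad
S_l(s)=\sum_{r\bmod ql}\bar\chi(r)D_{r/ql}(s).
\]
Let $\mathfrak g\ne0$ be the Gauss sum of $\bar\chi$. The sum
$\sum_{r\bmod ql}\bar\chi(r)e(Nr/ql)$ equals $l\mathfrak g\chi(N/l)$ if $l|N$, and zero
otherwise. Hence
\[
S_1=\mathfrak gA_1V_1,\qquad S_p=p\mathfrak g\bigl(A_pV_p+\bar\chi(p)A_1(V_1-V_p)\bigr).
\]
It follows that $(A_p-\bar\chi(p)A_1)V_p$ is regular at $s_0$. On the other hand
\[
V_p(s)=\frac{(1-\chi(p)p^{-s})L(s,\chi)-1}{(1-\chi(p)p^{-s-1})L(s+1,\chi)}
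\]
has a pole at $s_0$ for all large $p$, because $|p^{-s_0}|\to\infty$. So
$A_p(s_0)=\bar\chi(p)A_1(s_0)$ for all large $p$. The terms $k=0$ in this equality
vanish if $q>1$ and cancel if $q=1$. Thus $|\sum_{k\ne0}\hat f_{s_0}(pk)\chi(k)|$ does
not depend on $p$ for large $p$. But by \eqref{e:fh} it is asymptotic to
$|(s_0+2)L(2,\chi)|/(\pi p)^2$, a contradiction.
\end{proof}

Combining Theorems~\ref{t:time} and \ref{t:rat} we can replace the iterated limit of
\cite{BD2} by a joint one. The case $q=1$ is the billiard with one hole.

\begin{thm}\label{t:joint}
Under the assumptions of Theorem~\ref{t:rat}, for every $\ep>0$
\[
\lim_{\Delta\to0}\ \sup_{t\ge\Delta^{-5/2}}\Delta^{\ep-1/2}
\Bigl|tP(t,\theta,\Delta)-\frac\kappa\Delta-C(\theta)\Bigr|=0 .
\]
The statement becomes false if $5/2$ is replaced by any smaller number.
\end{thm}

Indeed, for $t=\Delta^{-A}$ with $1<A<5/2$ the expression inside the absolute value is
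$\asymp\Delta^{A-2}$.

\section{Irrational angles between holes}

Let $\alpha=[0;a_1,a_2,\dots]$ be irrational. We use the standard properties of
continued fractions \cite{Kh}, in particular $q_{j+2}\ge2q_j$ and
\[
\frac1{2q_jq_{j+1}}<\delta_j:=\Bigl|\alpha-\frac{p_j}{q_j}\Bigr|<\frac1{q_jq_{j+1}}\asymp\frac1{a_{j+1}q_j^2}.
\]
By Theorem~\ref{t:all},
\[
R=\sum_j\rho_j(X)+O(\log X),\qquad \rho_j(X)=\frac{XW_{q_j}(X\delta_j)}{2\pi J(q_j)} .
\]
The height of the resonance $\rho_j$ depends both on the partial quotient and on the
factorization of $q_j$. Put $m_j=q_j/\rad q_j$ and $K_j=a_{j+1}/m_j$.

\begin{lem}\label{l:res}
We have $\rho_j(X)\ll\min\bigl(K_j,\ q_{j+1}^2/X,\ X\tau(q_j)/q_j^2\bigr)$. At the point
$X_j=1/(2m_j\delta_j)\asymp q_j^2K_j$ we have $\mu(\rad q_j)\rho_j(X_j)\asymp K_j$.
\end{lem}

\begin{proof}
Only multiples $m$ of $m_j$ occur in $W_{q_j}$. So \eqref{e:Hb} and \eqref{e:Hs} give
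$W_{q_j}(\xi)\ll\min(1/(m_j|\xi|),\xi^{-2},\tau(q_j))$, which is the first claim. At
$\xi=1/(2m_j)$ the value $H_{m_jl}(\xi)$ is zero for even $l$ and
$1/(4l^2(1-\xi^2))$ for odd $l$. Therefore
\[
W_{q_j}(\xi)=\frac{\mu(\rad q_j)}{4(1-\xi^2)}\prod_{p|q_j,\ p>2}(1-p^{-2}).\qedhere
\]
\end{proof}

\begin{thm}\label{t:exp}
For every irrational angle
\begin{equation}\label{e:exp}
\limsup_{\Delta\to0}\frac{\log(1+|R(\theta,\Delta)|)}{\log(1/\Delta)}
=\limsup_{j\to\infty}\frac{\log(1+K_j)}{2\log q_j+\log(1+K_j)} .
\end{equation}
Besides, for every large $j$ there is $\Delta\asymp\delta_j$ such that
\begin{equation}\label{e:low}
|R(\theta,\Delta)|\gg a_{j+1}^{3/2}\,(\phi(q_j)/q_j)^3\,\Delta^{1/2}.
\end{equation}
\end{thm}

\begin{proof}
Let $b$ be the right hand side of \eqref{e:exp}. The upper bound is trivial if $b=1$.
Otherwise let $b<c<1$. Then $K_j^{1-c}\ll q_j^{2c}$, and Lemma~\ref{l:res} gives
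$\rho_j\ll K_j^{1-c}(X\tau(q_j)/q_j^2)^c\ll X^c\tau(q_j)$. The terms with $q_j>X$ add up
to $O(1)$, so $R\ll X^{c+\ep}$.

For the lower bound let $b>0$, and let $j$ run through a sequence realizing the upper
limit. Take $X=X_j$, so that $|\rho_j|\asymp K_j=X^{b+o(1)}$ and
$q_j^2\ll X\le q_{j+1}^2$. By Lemma~\ref{l:res} the earlier resonances add up to $O(1)$
and the later ones to $O(X^\ep)$. This proves \eqref{e:exp}.

To prove \eqref{e:low} write $q=q_j$, $\delta=\delta_j$, and regard $P_\infty$ as a
function of $h$:
\[
P_\infty=\frac\pi2\sum_nnw(n)\Bigl[\Bigl(\frac{\{n\alpha\}}n-h\Bigr)_+^2
+\Bigl(\frac{1-\{n\alpha\}}n-h\Bigr)_+^2\Bigr].
\]
Apply the third difference
\[
\mathcal Df=f(\delta-3\eta)-3f(\delta-\eta)+3f(\delta+\eta)-f(\delta+3\eta),
\qquad \eta=c\,\delta\phi(q)/q^2,
\]
where $c>0$ is now a small absolute constant. The second derivative of $(\ell-h)_+^2$
is nonincreasing. Hence $\mathcal D(\ell-h)_+^2\ge0$, and this difference equals
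$6\eta^2$ if $\ell=\delta$. The value $\ell=\delta$ occurs for every multiple
$n<1/\delta$ of $q$. Since $w(lq)\ge\phi(l)\phi(q)/2$, we obtain
$\mathcal DP_\infty\gg\eta^2\phi(q)/(q^2\delta^3)$. On the other hand
$\mathcal D(1/\Delta)\ll\eta^3\delta^{-4}=c\,\eta^2\phi(q)/(q^2\delta^3)$. For small $c$
it follows that $\mathcal DR\gg\phi(q)^3/(q^6\delta)$. So \eqref{e:low} holds at one of
the four points.
\end{proof}

Since $\phi(q)/q\gg1/\log\log q$, no irrational angle admits an exponent larger than
$1/2$ in \eqref{e:rat}. For a typical angle the remainder is far bigger.

\begin{thm}\label{t:ae}
Let $f>0$ be nondecreasing. If $\sum_n1/f(n)<\infty$, then
$R(\theta,\Delta)=o(f(\log\frac1\Delta))$ for almost every $\theta$. If
$\sum_n1/f(n)=\infty$, then for almost every $\theta$
\[
\limsup_{\Delta\to0}\frac{R(\theta,\Delta)}{f(\log\frac1\Delta)}=+\infty,\qquad
\liminf_{\Delta\to0}\frac{R(\theta,\Delta)}{f(\log\frac1\Delta)}=-\infty .
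\]
\end{thm}

\begin{proof}
Almost every $\alpha$ has the following properties for all large $j$ and $n$.
\begin{itemize}
\item[(i)] $\log q_j\asymp j$ and $\delta_j\ge q_j^{-3}$.
\item[(ii)] $\tau(q_j)\le\log^3q_j$.
\item[(iii)] At most one $j\in[n,n+\log^2n]$ has $a_{j+1}>n^{2/3}$.
\end{itemize}
The first is classical \cite{Kh}. The other two follow from the Borel--Cantelli lemma.
For (ii), $q$ is a denominator of a convergent with probability $O(1/q)$, and
$\sum\tau(q)/(q\log^3q)$ converges. For (iii), two given partial quotients both exceed
$u$ with probability $O(u^{-2})$.

Fix such an $\alpha$. By Lemma~\ref{l:res} and (ii), the sum of $|\rho_j|$ over the
indices with $q_{j+1}^2\le X$ or $q_j^2>X\log^3X$ is $O(1)$. There remain
$O(\log\log X)$ consecutive indices $j\asymp\log X$. By (iii) all but one of them have
$\rho_j\ll(\log X)^{2/3}$. Thus $R$ differs by $O(\log X)$ from the resonance of largest
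modulus, and $R\ll\log X+\max_{j\asymp\log X}a_{j+1}$.

If the series converges, then $x=o(f(x))$. Also, by the Borel--Cantelli lemma, almost
surely $a_{j+1}=o(f(cj))$ for every $c>0$. This proves the first claim.

If the series diverges, we may assume $f(x)\ge x$, since by Cauchy's condensation test
$\sum\min(1/f(n),1/n)$ diverges too. Fix a sign and an integer $M$. Let
$\Psi(q)=1/(Mqf(3\log q))$ if $\mu(q)$ has this sign, and $\Psi(q)=0$ otherwise. The
theorem of Duffin and Schaeffer \cite{DS} says that $|q\alpha-r|<\Psi(q)$ almost surely
has infinitely many coprime solutions, provided that
\[
\sum_{q\le Q}\Psi(q)\phi(q)/q\gg\sum_{q\le Q}\Psi(q)\to\infty .
\]
This condition holds by partial summation, because our $q$ have positive density and
$q/\phi(q)$ is bounded on average. Each large solution is a convergent $p_j/q_j$ with
$m_j=1$, $K_j\gg Mf(3\log q_j)$ and $X_j\le q_j^3$. By Lemma~\ref{l:res}, $\rho_j(X_j)$
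has the chosen sign and modulus $\gg Mf(\log X_j)\ge M\log X_j$. For large $M$ it is
therefore the largest resonance and dominates the error. Now let $M\to\infty$.
\end{proof}

\section{Randomly placed holes}

Most of the time the remainder is of order one, and then all fractions with $q$
comparable to $\sqrt X$ contribute to it. We record them as follows.

\begin{dfn}
A marked lattice is a triple $(\Lambda,z,\sigma)$. Here $\Lambda\subset\R^2$ is a
lattice of covolume one, $z:\Lambda\to\hat\Z=\prod_p\Z_p$ is a homomorphism with dense
image, and $\sigma$ assigns a sign to each pair $\pm v$ of primitive vectors. Under the
probability measure $\Prob$ the lattice is Haar distributed, the values of $z$ on a basis
are uniformly distributed among the pairs in $\hat\Z^2$ with no common prime factor, and
the signs are independent and fair.
\end{dfn}

A local choice of basis identifies the space of marked lattices with the product of an
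open set of lattices and a compact space. This defines its topology. For a vector
$v=(x,y)$ with $x>0$ we write $\xi=y/x$ and $z=z(v)$. Sums over $v$ run over the
primitive vectors with $x>0$. Given $\Lambda$, the law of $z$ is the same for all $v$,
and $\Prob(m|z)=m^{-1}\prod_{p|m}(1+1/p)^{-1}\le1/m$. So Siegel's formula \cite{Sie} for
primitive vectors takes the form
\begin{equation}\label{e:Sie}
\E\sum_v\Phi(x,\xi,z)=\frac6{\pi^2}\,\E\int_\R\int_0^\infty\Phi(x,\xi,z)\,x\,dx\,d\xi,
\qquad\Phi\ge0 .
\end{equation}

The billiard gives the marked lattice $\mathcal L_X(\alpha)$ with the vectors
\[
v=\bigl(q/\sqrt X,\ \sqrt X(q\alpha-r)\bigr),\qquad (q,r)\in\Z^2,
\]
and the marks $z(v)=q$, $\sigma(v)=\lambda(|q|)$, where $\lambda(0)=1$. Note that
$\xi=X(\alpha-r/q)$ as before. The shear $u_s(x,y)=(x,y+sx)$ acts on marked lattices,
preserves $\Prob$, and takes $\mathcal L_X(\alpha)$ to $\mathcal L_X(\alpha+s/X)$.

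We need two facts from number theory. The first is due to Green, Tao and Ziegler
(\cite[Proposition 9.1]{GT1} together with \cite{GT2,GTZ}). Let $L_1,\dots,L_n$, $n\ge1$,
be fixed affine forms on $\Z^2$ with integer coefficients, whose linear parts are nonzero
and pairwise nonproportional. Then, for convex sets $\mathcal K\subset[-Q,Q]^2$,
\begin{equation}\label{e:GTZ}
\sum_{\mathbf q\in\mathcal K\cap\Z^2}\ \prod_{i=1}^n\lambda(|L_i(\mathbf q)|)=o(Q^2).
\end{equation}
The second is due to de la Bret\`eche, Dress and Tenenbaum \cite{BDT}. Uniformly for
$X,Y\ge1$,
\begin{equation}\label{e:BDT}
\sum_{n\le X}M(n,Y)^2\ll X,\qquad\text{where }M(n,Y)=\sum_{d|n,\ d\le Y}\mu(d).
\end{equation}

\begin{lem}\label{l:eq}
The flow $u_s$ is mixing with respect to $\Prob$. If $\alpha$ has any absolutely
continuous distribution, then the law of $\mathcal L_X(\alpha)$ converges weakly to
$\Prob$ as $X\to\infty$.
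\end{lem}

\begin{proof}
The pairs $(\Lambda,z\bmod M)$ form the space $SL_2(\R)/\Gamma_1(M)$, on which $u_s$ is
mixing \cite{HM}. So $u_s$ is mixing on the pairs $(\Lambda,z)$. Consider bounded
functions of $(\Lambda,z)$ and of the signs of the vectors in a compact subset of
$\{x>0\}$. They are dense in $L^2(\Prob)$. If $\Phi_1,\Phi_2$ are such functions and $s$ is
large, then $\Phi_1$ and $\Phi_2\circ u_s$ involve disjoint sets of signs. They are thus
conditionally independent given $(\Lambda,z)$, and mixing follows.

Let first $\alpha$ be uniform on $[0,1]$, and let $Q=\sqrt X$. Let $r_1/q_1<r_2/q_2$ be the
neighbours of $\alpha$ among the fractions with denominators $\le Q$. Following
\cite{AC}, use the coordinates $x_i=q_i/Q$ and $u=q_1q_2(\alpha-r_1/q_1)$. The lattice has
the basis $v_1=(x_1,u/x_2)$, $v_2=(x_2,(u-1)/x_1)$, and $av_1+bv_2$ has the marks
$aq_1+bq_2$ and $\lambda(|aq_1+bq_2|)$. Each coprime pair with $q_1,q_2\le Q<q_1+q_2$ occurs
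with probability $1/(q_1q_2)$, and $u$ is independent and uniform on $[0,1]$.

Detect coprimality by $\sum_{d|(q_1,q_2)}\mu(d)$; the terms with $d>D$ involve only
$O(Q^2/D)$ pairs. Counting lattice points, we see that $(x_1,x_2)$ has the limiting density
$6/(\pi^2x_1x_2)$ on the triangle $x_1,x_2\le1<x_1+x_2$, which has total mass one. We also
see that $(q_1,q_2)\bmod M$ becomes independent of $(x_1,x_2)$ and uniform on the primitive
classes. By \eqref{e:GTZ}, the product of the signs of any fixed nonempty set of pairs
$\pm(av_1+bv_2)$ has mean $o(1)$ on each class and on each rectangle inside the triangle. So
the marks have the required conditional law in the limit. The lattice itself is Haar
distributed in the limit, by the equidistribution of long closed horocycles \cite{Sar}.

Now let $\alpha$ have a continuous density on $\R/\Z$. By the case just treated the laws
are tight, and each limit point is bounded by a multiple of $\Prob$. It is also invariant
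under $u_s$, since the density changes by $o(1)$ under the shift by $s/X$. By ergodicity it
equals $\Prob$. A general density is approximated in $L^1$ by continuous ones.
\end{proof}

For $z\in\hat\Z$ let $\mu^2(z)$ be $1$ if no square of a prime divides $z$, and $0$
otherwise. For $\xi\ne0$ put
\[
G(z,\xi)=\prod_{p|z}(1-p^{-2})^{-1}\sum_{m|z}\lambda(m)\mu^2(z/m)H_m(\xi).
\]
For a positive integer $q$ we have $\lambda(q)G(q,\xi)=q^2W_q(\xi)/J(q)$. So the sum of
the resonances of all fractions corresponds to the random series
\begin{equation}\label{e:Z}
Z=\sum_v\sigma(v)b(v),\qquad b(v)=\frac{G(z,\xi)}{2\pi x^2}.
\end{equation}

\begin{lem}\label{l:Z}
The series \eqref{e:Z}, ordered by the length of $v$, converges almost surely. The law of
$Z$ is symmetric and has no atoms, and $\Prob(|Z|>T)\asymp1/T$ for $T\ge1$.
\end{lem}

\begin{proof}
The definition and the inequality in \eqref{e:U} make sense for $z\in\hat\Z$, and
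$G\ll U$. By \eqref{e:Hb} we have $\int|H_m|\ll1/m$, so that
$\E\int U(z,\xi)\,d\xi\ll\sum m^{-2}<\infty$. Since $\int_0^\infty\min(1,A^2x^{-4})x\,dx=A$,
formula \eqref{e:Sie} gives
\begin{equation}\label{e:sq}
\E\sum_v\min\bigl(1,\ T^{-2}x^{-4}U(z,\xi)^2\bigr)\ll1/T .
\end{equation}
Hence $\sum_vx^{-4}U^2<\infty$ almost surely. Given $(\Lambda,z)$, \eqref{e:Z} is thus a
series of independent signs with square summable coefficients. It converges almost
surely and is symmetric. Chebyshev's inequality and \eqref{e:sq} give
$\Prob(|Z|>T)\ll1/T$.

By \eqref{e:H} the functions $\xi^2(1-\xi^2)G(z,\xi)$ have period one in $\xi$ and form an
equicontinuous family. If $\mu^2(z)=1$, which has positive probability, their value at
$\xi=\frac12$ is at least $\frac1{16}$. So there is an interval
$I\subset[\frac14,\frac34]$ such that for these $z$ we have $G\gg1$ on $I$ and $G\ne0$ on
$I+\Z$. For small $c$ the triangle $x\le cT^{-1/2}$, $\xi\in I$ has area less than
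$\frac12$, so it contains at most one primitive vector. By \eqref{e:Sie} it contains one with
$\mu^2(z)=1$ with probability $\gg1/T$. In that case $b(v)>T$, and at least one of the two
values of $\sigma(v)$ gives $|Z|>T$.

Finally, $u_1$ is ergodic. So almost surely there are infinitely many $n$ for which some
$v$ has $\mu^2(z)=1$ and $\xi\in I+n$. Thus infinitely many $b(v)$ are nonzero, and such a
series of independent signs has no atoms.
\end{proof}

\begin{thm}\label{t:law}
Let $\theta$ be random with any absolutely continuous distribution. Then
$R(\theta,\Delta)$ converges in distribution to $Z$ as $\Delta\to0$. If also
$t\Delta^2\to\infty$, then $tP(t,\theta,\Delta)-1/\Delta$ converges in distribution to
$C(\theta)+Z$, where $Z$ is independent of $\theta$.
\end{thm}

\begin{proof}
The second statement follows from Theorem~\ref{t:time} and from the first one, applied to
$\theta$ conditioned on arbitrary sets of positive probability. To prove the first, fix a large
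$B$ and put $D=B\sqrt X$, $K=B^4$. We split the sum in Lemma~\ref{l:red} at $d=D$. All norms
and integrals in $\alpha$ refer to the Lebesgue measure on $[0,1]$.

\emph{Large $d$.} Let
\[
\beta(n)=\sum_{d|n,\ d>D}\frac{\mu(d)}d=-\frac{M(n,D)}D+\int_D^\infty\frac{M(n,Y)}{Y^2}\,dY .
\]
By \eqref{e:BDT} and Minkowski's inequality $\sum_{n\le X}\beta(n)^2\ll X/D^2=B^{-2}$. Now
\[
\sum_{D<d\le X}\frac{\mu(d)}dT_{k,d}=2\sum_{n\le X}\beta(n)c_k(n/X)\cos2\pi kn\alpha
\]
has $L^2$ norm $O(k^{-2}B^{-1})$ by Parseval's identity. So the terms with $d>D$ contribute
$O(1/B)$ in $L^2$.

\emph{Small $d$.} The last term of \eqref{e:T} contributes $o(1)$, because
$\sum\mu(d)/d=0$. Group the other terms by reduced fractions as in \eqref{e:rq}, and write
$m=(q,k)$, $d=lq/m$. Since $\mu=\lambda\mu^2$, they add up to the value at
$\mathcal L_X(\alpha)$ of
\begin{equation}\label{e:RB}
R_B=\sum_v\sigma(v)\,\frac\pi{2x^2}\sum_{k\ge1}g_k(\xi)\,m^2\lambda(m)
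\sum_{l\le Bm/x}\frac{\lambda(l)\mu^2(lz/m)}{l^2},\qquad m=(z,k).
\end{equation}
Let $Z_B=\sum_v\sigma(v)b_B(v)$ be obtained from \eqref{e:RB} by keeping only the terms with
$k\le K$, $x\ge1/K$, $|\xi|\le K$, and by ignoring the primes $p>K$ in the definition of
$\mu^2$. It involves only the vectors in a compact set, their signs, and $z$ modulo a fixed
integer. It is continuous $\Prob$-almost everywhere. By Lemma~\ref{l:eq},
$Z_B(\mathcal L_X(\alpha))$ converges in distribution to $Z_B$.

We claim that
\begin{equation}\label{e:frac}
\int_0^1\bigl|(R_B-Z_B)(\mathcal L_X(\alpha))\bigr|^{3/4}d\alpha\ll B^{-1/2}.
\end{equation}
The function $|\cdot|^{3/4}$ is subadditive, so we may estimate term by term. Put
$n=q/(q,k)$. This is the denominator of $kr/q$, and $n\le D$. The term $(r/q,k)$ is
$O(Xn^{-2}|g_k(\xi)|)$. For given $k$ and $n$ there are $k\phi(n)$ fractions $r/q$ modulo
one. Since $|g_k|\le k^{-2}|H_k|$, the bounds \eqref{e:Hb} give $\int|g_k|^{3/4}\ll k^{-9/4}$,
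with an extra factor $K^{-5/4}$ for the part $|\xi|>K$. So the terms with given $k$ and $n$
contribute to the integral at most
\[
k\phi(n)\Bigl(\frac X{n^2}\Bigr)^{3/4}\frac{O(k^{-9/4})}X\ll k^{-5/4}n^{-1/2}X^{-1/4}.
\]
The sum of this over all $k$ and all $n\le D$ is $O(B^{1/2})$. The terms with $k>K$ give
$O(B^{1/2}K^{-1/4})$, and those with $|\xi|>K$ give $O(B^{1/2}K^{-5/4})$. Those with $x<1/K$
have $n<\sqrt X/K$ and give $O(K^{-1/2})$. The change in $\mu^2$ matters only if $p^2|ln$ for
some $p>K$. Then either $l>K$, which gives $O(B^{1/2}K^{-3/4})$, or $p^2|n$, which gives
$O(B^{1/2}K^{-1})$. This proves \eqref{e:frac}.

\emph{The limit $B\to\infty$.} For $m|z$ we have
\[
m^2\lambda(m)\sum_{l\ge1}\frac{\lambda(l)\mu^2(lz/m)}{l^2}
=\frac6{\pi^2}\prod_{p|z}(1-p^{-2})^{-1}\sum_{d|m}d^2\lambda(d)\mu^2(z/d).
\]
Indeed, let $a$ and $c$ be the exponents of $p$ in $z$ and in $m$. On both sides the Euler
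factor at $p$ is $(-p^2)^c(1-p^{-2})$ if $a=c$, it is $(-p^2)^c$ if $a=c+1$, and it is zero
otherwise. Together with \eqref{e:H} and \eqref{e:U} this shows that $b_B(v)\to b(v)$ whenever
$\xi\ne0$, and that $b_B(v)\ll x^{-2}U(z,\xi)$. By \eqref{e:sq} and dominated convergence,
the conditional variance $\sum_v(b_B(v)-b(v))^2$ tends to zero almost surely. So $Z_B\to Z$ in
probability.

We have shown that $R-Z_B(\mathcal L_X(\alpha))$ tends to zero in Lebesgue measure when first
$X\to\infty$ and then $B\to\infty$. The same is then true for any absolutely continuous
measure. In this iterated limit $Z_B(\mathcal L_X(\alpha))$ converges in distribution to $Z$,
and the theorem follows.
\end{proof}

\section{Concluding remarks}

It is natural to conjecture that \eqref{e:rat} holds for rational angles only. We have not
proved this for every irrational angle. By Theorem~\ref{t:ae} the possible exceptions form a
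null set, and by \eqref{e:low} each of them satisfies $a_{j+1}=q_j^{o(1)}$. Badly approximable
angles, for instance, are not excluded. For them the resonances are no larger than the error
term in \eqref{e:all}, and to reduce that error seems to require cancellation in sums of $\mu$
over very sparse sets of denominators.

The proof of Theorem~\ref{t:rat}$'$ uses infinitely many angles for each character. The
equivalence for each single rational angle follows at once from Theorem~\ref{t:rat} and
\cite{Alp}, but we know of no derivation of it that avoids a proof of GRH.

\end{document}
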